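\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pro}{\mathcal{P}}
\newcommand{\Inc}{\mathrm{Inc}_k(2\times n)}
\newcommand{\qb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Cyclic sieving of increasing tableaux]{Cyclic Sieving of Increasing Tableaux via Marked Noncrossing Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O.~Pechenik proved a cyclic sieving theorem for K-promotion on 2-row rectangular increasing tableaux. We give a short, self-contained proof. These tableaux correspond to noncrossing partitions, and a noncrossing partition of $N$ points cuts the disk into $N+1$ convex pieces. We show that a partition with one marked piece is encoded, compatibly with rotation, by a subset together with a multiset on that subset. The theorem then follows from the two most basic examples of cyclic sieving, one for each $q$-binomial coefficient in the sieving polynomial.
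\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix integers $0\le k<n$, and put
\[
N=2n-k, \qquad b=n-k.
\]
Let $\Inc$ be the set of fillings of the $2\times n$ rectangle that increase strictly along rows and down columns and whose set of entries is $\{1,\dots,N\}$. Such fillings are called \emph{increasing tableaux}. For $k=0$ they are the standard Young tableaux.

Let a cyclic group $\mathcal C_N=\langle c\rangle$ of order $N$ act on a finite set $X$, and let $f\in\Z[q]$. Following V.~Reiner--D.~Stanton--D.~White \cite{RSW}, we say that $(X,\mathcal C_N,f)$ has the \emph{cyclic sieving phenomenon} if $c^m$ has exactly $f(\omega^m)$ fixed points, for every integer $m$ and every primitive $N$th root of unity $\omega$. A well-known example is promotion on rectangular standard Young tableaux, due to D.~White for two rows and to B.~Rhoades \cite{Rho10} in general.

The corresponding operator on $\Inc$ is \emph{K-promotion} $\pro$, which O.~Pechenik \cite{Pec} built from the jeu de taquin of H.~Thomas--A.~Yong \cite{TY}. Erase the entry $1$, and then slide in rounds. In each round, every empty box takes the smallest entry found directly to its right or directly below it, and whichever of those boxes held that entry become empty. All empty boxes act at once. When only the lower right corner is empty, write $N+1$ there and subtract $1$ from every entry. For example,
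\[
\begin{array}{|c|c|c|}\hline 1&2&4\\\hline 3&4&5\\\hline\end{array}
\quad\text{slides to}\quad
\begin{array}{|c|c|c|}\hline 2&4&5\\\hline 3&5&6\\\hline\end{array}
\quad\text{and is promoted to}\quad
\begin{array}{|c|c|c|}\hline 1&3&4\\\hline 2&4&5\\\hline\end{array}\,.
\]

Write $[j]_q=1+q+\dots+q^{j-1}$ and
\begin{equation}\label{eq:f}
f(q)=\frac{1}{[n-k]_q}\qb{n-1}{k}{q}\qb{2n-k}{n-k-1}{q}.
\end{equation}
We give new proofs of the following two results. The second is the main theorem of \cite{Pec}.

\begin{theorem}[{\cite[Theorem 1.3]{Pec}}]\label{thm:order}
K-promotion permutes $\Inc$, and $\pro^N$ is the identity. Thus $\mathcal C_N$ acts on $\Inc$ with $c$ acting as $\pro$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{Pec}}]\label{thm:csp}
With this action, $\big(\Inc,\mathcal C_{2n-k},f\big)$ has the cyclic sieving phenomenon.
\end{theorem}

The proof in \cite{Pec} first turns K-promotion into rotation of noncrossing partitions without singletons. It then evaluates $f$ at roots of unity case by case, and separately counts the symmetric partitions, using enumerations of type-B noncrossing partitions, inclusion--exclusion and two hypergeometric sums. The total count $f(1)$ comes from a further bijection and the hook-length formula. B.~Rhoades \cite{Rho17} replaced the counting by a skein action of the symmetric group together with Springer's theorem on regular elements. Simpler constructions of that action were found by J.~Kim--B.~Rhoades \cite{KR} and by R.~Patrias--O.~Pechenik--J.~Striker \cite{PPS}.

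We keep the passage to noncrossing partitions, which we reprove, and replace everything after it by one bijection. The guide is the identity
\begin{equation}\label{eq:key}
[N+1]_q\,f(q)=\qb{N+1}{b}{q}\,\qb{b+k-1}{k}{q},
\end{equation}
which is a rearrangement of \eqref{eq:f}. The factor $[N+1]_q$ will account for marking one of the $N+1$ pieces into which a partition cuts the disk. The two factors on the right will account for choosing a $b$-subset of an $(N+1)$-set and a $k$-multiset on that subset. Cyclic sieving for subsets and multisets takes a few lines to prove, and it finishes the argument. We need no prior enumeration of tableaux or partitions, no summation and no representation theory. Symmetric partitions with and without a central block are treated together.

The bijection has classical roots. Recording each block by its size, placed at its first element, is the usual {\L}ukasiewicz encoding, and Proposition~\ref{prop:code} may be viewed as a rotation-equivariant form of the cycle lemma \cite{DM}. The closest earlier argument that we know is C.~Athanasiadis' count of type-B noncrossing partitions by block sizes \cite{Ath}, which uses a cyclic version of this encoding. That count, or a variant of it, underlies the cyclic sieving results of D.~Bessis--V.~Reiner \cite{BR} and M.~Bodnar--B.~Rhoades \cite{BoR}. Also, M.~Bousquet-M\'elou--C.~Krattenthaler \cite{BMK} count symmetric plane trees by passing to smaller marked trees. Each of these sieving proofs compares a count with a separate evaluation of the polynomial. What appears to be new here is to mark the whole partition, symmetric or not, so that \eqref{eq:key} holds at the level of sets with a cyclic action.

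Section~\ref{sec:bijections} constructs the two bijections that we need. Section~\ref{sec:promotion} identifies K-promotion with rotation, which gives Theorem~\ref{thm:order}. Section~\ref{sec:csp} deduces Theorem~\ref{thm:csp}.

\section{Two Bijections}\label{sec:bijections}

A partition of a finite set of points on a circle is \emph{noncrossing} if no two of its blocks have intersecting convex hulls. We place $1,\dots,N$ counterclockwise at the vertices of a regular polygon, and let $X$ be the set of noncrossing partitions of these points into $b$ blocks, none of them a singleton.

An \emph{edge} of a partition of $\{1,\dots,N\}$ is a pair $x<y$ of consecutive elements of one block. As is well known, the partition is noncrossing exactly when no two edges $(x,y)$ and $(x',y')$ satisfy $x<x'<y<y'$. A partition $\pi\in X$ has $N-b=n$ edges. Let $T(\pi)$ be the array whose first row lists their left ends $a_1<\dots<a_n$ and whose second row lists their right ends $c_1<\dots<c_n$.

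\begin{proposition}[{cf.~\cite[Proposition 2.3]{Pec}}]\label{prop:tableau}
The map $T$ is a bijection from $X$ to $\Inc$.
\end{proposition}

\begin{proof}
Take any sequences $a_1<\dots<a_n$ and $c_1<\dots<c_n$ in $\{1,\dots,N\}$. For $x=1,\dots,N$ in turn, write a closing parenthesis if $x$ is some $c_j$, and then an opening parenthesis if $x$ is some $a_j$. A partition with these left and right ends amounts to a pairing of each opening parenthesis with a later closing one, and it is noncrossing exactly when the pairing is properly nested. A properly nested pairing exists if and only if $a_j<c_j$ for all $j$, and it is then unique. The partition has no singleton if and only if every $x$ occurs in one of the sequences. These two conditions define $\Inc$.
\end{proof}

For the second bijection, let $V$ be any finite set of points on the boundary of a closed disk, and let $\pi$ be a noncrossing partition of $V$, with singletons allowed. Removing the hull of one block $B$ from the disk leaves $|B|$ convex components, the \emph{caps} of $B$. Each cap meets the circle in an open arc, and we say that the cap \emph{ends} at the counterclockwise endpoint of this arc. Thus one cap ends at each point of $B$. Removing the hulls of all the blocks leaves components that we call \emph{regions}. The \emph{pieces} of $\pi$ are its hulls and its regions.

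\begin{lemma}\label{lem:pieces}
There are $|V|+1$ pieces, and each is convex.
\end{lemma}

\begin{proof}
Start with the whole disk and add the blocks one at a time. The hull of a new block $B$ misses the earlier hulls, so it lies in a single region $G$. It replaces $G$ by $|B|+1$ convex pieces, namely the hull itself and the intersections of $G$ with the caps of $B$.
\end{proof}

A \emph{marked partition} is a pair $(\pi,F)$, where $F$ is a piece of $\pi$. If $B$ is a block whose hull is not $F$, then $F$ lies in one cap of $B$. The point where this cap ends is the \emph{leader} of $B$. Let $*$ be an extra symbol. The \emph{code} of $(\pi,F)$ is the function $w\colon V\cup\{*\}\to\Z_{\ge0}$ given by
\[
w(x)=|B|\ \text{ if $x$ is the leader of $B$},\qquad
w(*)=|B|\ \text{ if $F$ is the hull of $B$},
\]
with all other values $0$. The nonzero values of $w$ are just the block sizes of $\pi$. See Figure~\ref{fig:code}.

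\begin{figure}[ht]
\begin{minipage}[c]{0.44\textwidth}
\centering
\begin{tikzpicture}
\draw (0,0) circle (2.3);
\filldraw[fill=gray!25,thick] (90:2.3)--(306:2.3)--(18:2.3)--cycle;
\draw[very thick] (162:2.3)--(234:2.3);
\foreach \i/\a in {1/90,2/162,3/234,4/306,5/18}
 {\fill (\a:2.3) circle (2pt); \node at (\a:2.6) {$\i$};}
\node at (1.2,0.4) {\scriptsize $F_1$};
\node at (-1.3,-1.25) {\scriptsize $F_2$};
\node at (-0.5,0.3) {\scriptsize $F_3$};
\node at (198:2.08) {\scriptsize $F_4$};
\node at (342:2.08) {\scriptsize $F_5$};
\node at (54:2.08) {\scriptsize $F_6$};
\end{tikzpicture}
\end{minipage}
\begin{minipage}[c]{0.44\textwidth}
\[
\begin{array}{c|c|ccccc}
 & * &1&2&3&4&5\\\hline
F_1&3&0&2&0&0&0\\
F_2&2&0&0&0&3&0\\
F_3&0&0&2&0&3&0\\
F_4&0&0&0&2&3&0\\
F_5&0&0&2&0&0&3\\
F_6&0&3&2&0&0&0
\end{array}
\]
\end{minipage}
\caption{The six pieces of $\{\{1,4,5\},\{2,3\}\}$ and the codes obtained by marking them. The piece $F_2$ is the chord from $2$ to $3$.}\label{fig:code}
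\end{figure}

\begin{proposition}\label{prop:code}
Every function $w\colon V\cup\{*\}\to\Z_{\ge0}$ with sum $|V|$ is the code of exactly one marked partition of $V$.
\end{proposition}

\begin{proof}
We induct on $|V|$. Suppose first that $w$ vanishes on $V$, so that no block may have a leader. The unique solution is the one-block partition with its hull marked or, if $V=\emptyset$, the empty partition with the disk marked.

Otherwise, consider the points of $V$ where $w$ is nonzero, and count the counterclockwise steps along $V$ from each of them to the next. These counts add up to $|V|\ge\sum_{x\in V}w(x)$. So some $x\in V$ with $s=w(x)>0$ is followed by $s-1$ points where $w$ vanishes. Let $B$ consist of $x$ and these $s-1$ points.

We claim that $B$ is a block of every marked partition $(\pi,F)$ with code $w$. Let $B'$ be the block led by $x$, so that $|B'|=s$. If $B'\ne B$, let $y$ be the first point of $B$ after $x$ that is not in $B'$. Since $B'$ also has a point outside $B$, the cap of $B'$ containing $y$ does not end at $x$, and so does not contain $F$. The block of $y$ lies in this cap. Hence $F$ and $B'$ lie in the same cap of the block of $y$. That cap ends at $y$, because the point of $V$ just before $y$ belongs to $B'$. Thus $y$ is a leader, contradicting $w(y)=0$.

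It remains to delete $B$. Let $K$ be the cap of $B$ that ends at $x$; it contains $V\setminus B$. If $\pi'$ is any noncrossing partition of $V\setminus B$, then $\pi=\pi'\cup\{B\}$ is noncrossing, and every piece of $\pi'$ lies in $K$ except for the region containing $B$. So $F'\mapsto F'\cap K$ is a bijection from the pieces of $\pi'$ to the pieces of $\pi$ inside $K$. The latter are exactly the marks for which $x$ leads $B$. Replacing $F'$ by $F'\cap K$ changes neither the leaders of the blocks of $\pi'$ nor the value at $*$. Therefore marked partitions of $V$ with code $w$ correspond bijectively to marked partitions of $V\setminus B$ whose code is the restriction of $w$. This restriction has sum $|V\setminus B|$, so by induction there is exactly one.
\end{proof}

\section{K-Promotion and Rotation}\label{sec:promotion}

Let $\rho$ be the rotation of the disk that sends $1$ to $N$ and every other vertex $x$ to $x-1$. It permutes $X$ and $\rho^N$ is the identity, so Theorem~\ref{thm:order} follows from Proposition~\ref{prop:tableau} and the next result.

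\begin{proposition}[{cf.~\cite[Lemma 6.2]{Pec}}]\label{prop:rotation}
For $\pi\in X$, we have $\pro(T(\pi))=T(\rho\pi)$.
\end{proposition}

\begin{proof}
Let $T(\pi)$ have rows $(a_j)$ and $(c_j)$, and set $a_{n+1}=\infty$. Each round of sliding advances the empty boxes by one antidiagonal, and the entries ahead of them have not yet moved. So an empty box in column $j$ of the first row moves right if $a_{j+1}\le c_j$ and down if $c_j\le a_{j+1}$, doing both in a tie. An empty box in the second row moves right. Let $i$ be least with $c_i\le a_{i+1}$, and let $\ell$ be least with $c_\ell<a_{\ell+1}$. Just before we subtract $1$, the rows are then the increasing sequences
\begin{equation}\label{eq:rows}
\begin{gathered}
a_2,\dots,a_\ell,\ c_\ell,\ a_{\ell+1},\dots,a_n,\\
c_1,\dots,c_{i-1},\ c_{i+1},\dots,c_n,\ N+1.
\end{gathered}
\end{equation}

Let $1=x_1<x_2<\dots<x_r$ be the block of $1$. We show that $c_i=x_2$ and $c_\ell=x_r$. The $j$ edges ending at $c_1,\dots,c_j$ all start before $c_j$. Hence $a_{j+1}<c_j$ if and only if some edge $(x,y)$ has $x<c_j<y$, and $a_{j+1}\le c_j$ if and only if some edge has $x\le c_j<y$. The edges in the block of $1$ give the first property to every $c_j<x_2$ and the second to every $c_j<x_r$. On the other hand, no edge has $x<x_2<y$ or $x\le x_r<y$, since it would belong to another block and cross the block of $1$. So $c_i=x_2$ and $c_\ell=x_r$.

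Thus \eqref{eq:rows} lists the left and right ends after the edge $(1,x_2)$ is replaced by $(x_r,N+1)$, that is, after the point $1$ is renamed $N+1$. Subtracting $1$ gives $T(\rho\pi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:csp}}\label{sec:csp}

Note first that $f\in\Z[q]$. Indeed, $[n+1]_q-q[n]_q=1$, and both
\[
[n+1]_q\,f=\qb{N}{b}{q}\qb{n-1}{k}{q}
\qquad\text{and}\qquad
[n]_q\,f=\qb{N}{b-1}{q}\qb{n}{k}{q}
\]
lie in $\Z[q]$.

The next lemma is the first example of cyclic sieving \cite[Theorem~1.1]{RSW}. We include a standard proof, using two forms of the $q$-binomial theorem (see \cite[Chapter 10]{AAR}).

\begin{lemma}\label{lem:basic}
Let $\zeta$ be a primitive $d$th root of unity. Let $g$ permute a set of size $r\ge1$, with all cycles of length $d$ except for at most one fixed point. Then $g$ fixes exactly $\qb{r}{j}{\zeta}$ subsets of size $j$, and exactly $\qb{r+j-1}{j}{\zeta}$ multisets of size $j$.
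\end{lemma}

\begin{proof}
Write $r=ud+e$, where $g$ has $u$ cycles of length $d$ and $e\le1$ further fixed points. Take variables with $yx=\zeta xy$. Then $x^d$ and $y^d$ are central, and $(x+y)^d=x^d+y^d$ because $\qb{d}{j}{\zeta}=0$ for $0<j<d$. So
\[
\sum_j\qb{r}{j}{\zeta}x^jy^{r-j}=(x+y)^r=(x^d+y^d)^u(x+y)^e,
\]
and the right side enumerates unions of cycles by size. Likewise
\[
\sum_j\qb{r+j-1}{j}{\zeta}t^j=\prod_{i=0}^{r-1}\frac1{1-\zeta^it}=\frac1{(1-t^d)^u(1-t)^e},
\]
and the right side enumerates fixed multisets by size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
Let $g=\rho^m$ have order $d$, so that $\zeta=\omega^m$ is a primitive $d$th root of unity. By Propositions~\ref{prop:tableau} and~\ref{prop:rotation}, we must show that the set $X^g$ of partitions fixed by $g$ has size $f(\zeta)$. We count in two ways the marked partitions $(\pi,F)$, with $\pi\in X$, that are fixed by $g$.

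First choose $\pi\in X^g$ and then $F$. If $d=1$, all $N+1$ pieces are fixed. If $d>1$, then exactly one is fixed, the piece containing the center of the disk: a fixed piece is convex, so it contains the average of a $g$-orbit, which is the center. In both cases the number of choices for $F$ equals $[N+1]_\zeta$, which is therefore nonzero.

Next count codes. Let $g$ fix $*$. Rotating a marked partition rotates its code, so by Proposition~\ref{prop:code} we are counting the $g$-invariant functions $w$ on $\{*,1,\dots,N\}$ with sum $N=2b+k$ that have $b$ nonzero values, each at least $2$. Such a function consists of its support $S$, which is a fixed $b$-subset, together with the multiplicities $w-2$ on $S$, which form a fixed $k$-multiset. Lemma~\ref{lem:basic} applies to $g$ on $\{*,1,\dots,N\}$, and again to $g$ on each such $S$. Hence
\[
[N+1]_\zeta\,|X^g|=\qb{N+1}{b}{\zeta}\qb{b+k-1}{k}{\zeta}.
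\]
By \eqref{eq:key} the right side is $[N+1]_\zeta\,f(\zeta)$, so $|X^g|=f(\zeta)$.
\end{proof}

\begin{remark}
If singletons are allowed, the same count with $w-1$ in place of $w-2$ shows that rotation of all noncrossing partitions of $\{1,\dots,N\}$ into $b$ blocks has the cyclic sieving phenomenon with the $q$-Narayana number
\[
\frac1{[N+1]_q}\qb{N+1}{b}{q}\qb{N-1}{b-1}{q}=\frac1{[N]_q}\qb{N}{b}{q}\qb{N}{b-1}{q}.
\]
Up to a normalizing power of $q$, this is \cite[Theorem 7.2]{RSW}. This explains the resemblance between that theorem and Theorem~\ref{thm:csp}, noted at the end of \cite{Pec}. The common proof asked for there should also cover polygon dissections \cite[Theorem 7.1]{RSW}, which we have not treated.
\end{remark}

\end{document}
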